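\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\vol}{\epsilon}
\newcommand{\Kbar}{\bar{K}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\NCint}{\mathop{\smash{\sim}\kern -.925em{\int}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\huge The Gravitational Hamiltonian\\ and Constraint Algebra\\[.7ex] in Noncommutative Geometry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
Hawkins' gravitational Lagrangian for a time-dependent spectral triple is put into canonical form. The momentum is an operator, and the Hamiltonian is a single residue, in closed form and linear in the lapse. It is shown, without any use of an underlying manifold, that for central lapses the constraints satisfy Dirac's hypersurface deformation algebra and the action is invariant under changes of foliation. On a manifold the construction gives general relativity, and an extension gives a first order action for the Lorentzian Yang-Mills-Higgs and Weyl terms of the spectral action.
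\end{abstract}

\section*{Introduction}
Any canonical approach to quantum gravity starts from three things: a phase space, a Hamiltonian made of constraints, and the algebra of those constraints. In general relativity the first two are supplied by the ADM formalism \cite{adm}. The third is Dirac's hypersurface deformation algebra \cite{dir,tei}, which expresses the fact that the evolution does not depend on how space-time is sliced. If space is to be something more general than a manifold, all three have to be found again.

In noncommutative geometry \cite{con}, space is a spectral triple $(\A,\Hi,\D)$, made of an algebra, a Hilbert space and a Dirac operator. Integrals are replaced by residues of operators. In particular, the integral of the scalar curvature in dimension $n$ is a residue of $\abs\D^{2-n}$ \cite{kas,k-w}.

Hawkins \cite{haw} described a foliated space-time as a time-dependent spectral triple with a lapse $N\in\A$, and wrote the ADM Lagrangian as a residue built from $\D$, $\dot\D$ and $N$. His formula makes sense for noncommutative $\A$, but he did not reach a canonical formalism. The momentum appeared only as a linear functional on operators, and he judged that the Hamiltonian probably has no closed form. He also argued that the lapse must enter the action nonlinearly. Finally, he observed that only central elements of $\A$ can deform the foliation; whether the noncommutative action is invariant under those deformations was not established.

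The kinematics of this picture has since been developed by Kopf and Paschke \cite{k-p}, Paschke and Verch \cite{p-v}, and van den Dungen \cite{vdd}, who names an ADM-like formalism as a goal. The closest recent work is that of Wei and Wang \cite{w-w} and of Hong and Wang \cite{h-w}. They evaluate Hawkins' expression for perturbed Hodge-de Rham operators, on manifolds and on noncommutative tori respectively, but do not perform a Legendre transform or compute a constraint algebra. Kalau's Hamiltonian formalism \cite{kal} concerns Yang-Mills theory, and the spectral triples of \cite{a-g-n} describe a space of connections rather than space itself. Lorentzian spectral actions have been obtained from complex powers of space-time operators \cite{d-w,kya}, but not in canonical form.

The construction in this paper is based on the Dirac sea. Give the Dirac operator a formal mass $m$, and call its absolute value $E$ and its sign $F$. The projection onto negative energy is $\frac12(1-F)$. When the geometry moves, the sea lags behind, and its projection $P$ is rotated from this one through a small operator-valued angle $\Pi$. This angle is the gravitational momentum. If $H$ is the Dirac Hamiltonian and $\tau$ is the (normalized) coefficient of $m^{n-1}$ in the residue, then the gravitational Lagrangian is
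\[
L=-\tfrac12\tau(\Pi\dot F)-\tau(PH).
\]
For zero shift the Hamiltonian is $\tau\bigl(NE(\Pi^2-\frac12)\bigr)$. Eliminating $\Pi$ returns Hawkins' Lagrangian, whether or not $\A$ is commutative. Because the constraints have the form $\tau(PH)$, their Poisson brackets can be reduced to commutators of Dirac Hamiltonians. This is what allows them to be computed when there are no points, metric or curvature to compute with.

Several of the ideas used here are old. That the vacuum of a quantum field induces a gravitational action is due to Sakharov \cite{sak}; see \cite{lan} for the Yang-Mills analogue. The first term of $L$ is a Berry phase \cite{ber}, and the elimination of $\Pi$ is a version of Inglis' cranking formula \cite{ing}. Adler \cite{adl} used the residue to make orbits of pseudodifferential operators into phase spaces. The commutators of Dirac Hamiltonians on a manifold belong to the canonical theory of a spinor field \cite{n-t}. As far as I know, the canonical formalism for spectral triples and its constraint algebra are new.

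Section \ref{basic} lists the assumptions, and section \ref{mass} constructs $\tau$. The momentum and Hamiltonian are introduced in section \ref{ham}. They are compared with Hawkins' action in section \ref{action} and with the ADM variables in section \ref{comm}. The symplectic form is rewritten in section \ref{symp}, and this is used to obtain the constraint algebra in sections \ref{diff1} and \ref{algebra}. Changes of foliation are treated in section \ref{diff2}, and matter in section \ref{matter}. Section \ref{conclusions} discusses what remains open. The appendix proves an identity needed in section \ref{matter}.

\section{Basic Definitions}\label{basic}
The spatial dimension $n$ will be odd and at least 3; even dimensions are reduced to this case in section \ref{comm}. The signature is $(-+\dots+)$ and $4\pi G=1$. The symmetrized product is written $X\circ Y:=\frac12(XY+YX)$. It satisfies
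\begin{equation}\label{jordan}
N\circ(M\circ X)-M\circ(N\circ X)=\tfrac14\bigl[[N,M],X\bigr].
\end{equation}

We work in the Schr\"odinger representation, so the unital $*$-algebra $\A$ and its action on $\Hi$ are fixed. There is also a fixed self-adjoint involution $\beta$, which commutes with $\A$ and anticommutes with $\D$. On a hypersurface this is Clifford multiplication by the unit normal. Any odd spectral triple acquires such a $\beta$ by doubling, with $\D=\D_0\otimes\sigma_3$ and $\beta=1\otimes\sigma_1$.

As in \cite{haw}, we need a pseudodifferential calculus. This means a filtered $*$-algebra $\Psi=\bigcup_{k\in\mathbb Z}\Psi^k$, with $\A$ and $\beta$ in $\Psi^0$, and a trace $\NCint$ which is real on self-adjoint elements and vanishes on $\Psi^{-n-1}$. Operators of order $-\infty$ are discarded, and series of decreasing order are allowed. Every regular spectral triple with simple dimension spectrum has such a calculus \cite{c-m}. On a closed manifold $\Sigma$ we use the classical calculus, with
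\[
\NCint X=\int_\Sigma\langle\sigma_{-n}(X)\rangle\,\vol ,
\]
where $\vol$ is the volume element and $\langle\dots\rangle$ is the normalized matrix trace averaged over unit covectors $p$.

Call $X\in\Psi^j$ {\em scalar} if $[X,\Psi^k]\subseteq\Psi^{j+k-1}$ for all $k$. On a manifold this says that the principal symbol is a multiple of the unit matrix. Products of scalar operators are scalar. By the Jacobi identity, the commutator of scalar operators of orders $j$ and $l$ is scalar of order $j+l-1$.

A {\em Dirac operator} is a self-adjoint $\D\in\Psi^1$ which anticommutes with $\beta$, such that $[\D,\A]\subseteq\Psi^0$ and $\abs\D^{\pm1}\in\Psi^{\pm1}$ are scalar. The configuration space is a family of Dirac operators in one calculus. The family is assumed to be smooth, in the sense that $\D$ and $\abs\D^{\pm1}$ can be differentiated along it without raising their orders, and that differentiation commutes with $\NCint$. Such a derivative is called a variation and written $\delta$.

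A {\em lapse} is a self-adjoint $N\in\A$; the lapse of an actual history is positive and invertible. Following \cite{haw}, a {\em shift} is a skew-adjoint scalar $\Xi\in\Psi^1$ which commutes with $\beta$ and satisfies $[\Xi,\A]\subseteq\A$. On a manifold this is a Lie derivative plus an anti-Hermitian matrix. We admit some Lie algebra of shifts for which $[\Xi,\D]$ is tangent to the configuration space. The time derivative corrected for the shift is
\[
X^\circ:=\dot X-[\Xi,X].
\]
The real structure will not be needed.

\section{The Mass Expansion}\label{mass}
Let $m$ be a real formal variable, and count it as having order 1. That is, define the operators of {\em weight} $k$ by
\[
\W^k:=\Bigl\{\textstyle\sum_{j\ge0}m^jX_j \Bigm| X_j\in\Psi^{k-j}\Bigr\}.
\]
These form another filtered $*$-algebra $\W$. For two expressions of weight $k$, the notation $X\equiv Y$ means that $X-Y\in\W^{k-1}$.

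The massive Dirac operator is $\D_m:=\D+m\beta$, and its square is $\D^2+m^2$. Its absolute value and sign are
\[
E:=\sum_{j\ge0}\binom{1/2}{j}m^{2j}\abs\D^{1-2j}\in\W^1,\qquad F:=\D_mE^{-1}\in\W^0 .
\]
These commute, and $F^2=1$. Each term of $E$ is scalar, so $[E,\W^k]\subseteq\W^k$. It follows that $[F,a]\in\W^{-1}$ for $a\in\A$.

Put $r=\frac{n-1}2$ and define
\begin{equation}\label{tau}
\tau\Bigl(\sum_jm^jX_j\Bigr):=12\binom{-1/2}{r}^{-1}\NCint X_{n-1}.
\end{equation}
For $n=3$ this is $-24$ times the coefficient of $m^2$ in the residue. It is a trace on $\W$, and it obeys three rules which will be used constantly.
\begin{itemize}
\item[(i)] $\tau$ vanishes on $\W^{-2}$, since there $X_{n-1}\in\Psi^{-n-1}$. It also vanishes on anything of degree at most 1 in $m$.
\item[(ii)] If $X\in\W^{-1}$ and $FXF\equiv-X$, then $\tau(X)=0$. This follows from (i) and cyclicity.
\item[(iii)] Because $n-1$ is even, $\tau$ is invariant under the automorphism $X(m)\mapsto\beta X(-m)\beta$. This reverses the signs of $F$ and its variations, and fixes every shift.
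\end{itemize}

The ratios of $\binom{1/2}r$, $\binom{-3/2}r$ and $\binom{-5/2}r$ to $\binom{-1/2}r$ are $\frac1{2-n}$, $n$ and $\frac{n(n+2)}3$. So, if $X$ does not depend on $m$,
\begin{equation}\label{table}
\begin{split}
\tau(XE)&=-\tfrac{12}{n-2}\NCint X\abs\D^{2-n},\\
\tau(XE^{-3})&=12n\NCint X\abs\D^{-n-2},\\
\tau(XE^{-5})&=4n(n+2)\NCint X\abs\D^{-n-4}.
\end{split}
\end{equation}

We also need the variation of $F$. Write $X^\perp:=\frac12(X-FXF)$ for the part of $X$ that anticommutes with $F$. Varying $F^2=1$ shows that $\delta F=(\delta F)^\perp$, and varying $[E,F]=0$ shows that
\[
(\delta E\,F)^\perp=\tfrac12[\delta E,F]=-\tfrac12[E,\delta F]\in\W^0 .
\]
Since $\delta\D=\delta E\,F+E\,\delta F$, this gives
\begin{equation}\label{dF}
\delta F\equiv E^{-1}(\delta\D)^\perp .
\end{equation}

\section{The Hamiltonian}\label{ham}
A {\em momentum} at $\D$ is any self-adjoint $\Pi\in\W^{-1}$ that anticommutes with $F$. The phase space consists of the pairs $(\D,\Pi)$, with the symplectic potential
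\begin{equation}\label{theta}
\Theta(\delta):=-\tfrac12\tau(\Pi\,\delta F).
\end{equation}
To each pair we associate the projection
\begin{equation}\label{P}
\begin{split}
P&:=e^{i\Pi}\,\tfrac12(1-F)\,e^{-i\Pi}=\tfrac12\bigl(1-e^{2i\Pi}F\bigr)\\
&\phantom:=\tfrac12(1-F)-i\Pi F+\Pi^2F \mod\W^{-3}.
\end{split}
\end{equation}

The Hamiltonian of a massive Dirac field is
\[
H=H_N+i\Xi,\qquad H_N:=N\circ\D_m .
\]
(The sign of $\Xi$ is opposite to that in \cite{haw}, so as to agree with the usual ADM shift.) The gravitational Hamiltonian is defined to be $\tau(PH)$. It is the sum of a scalar constraint $C_N:=\tau(PH_N)$ and a vector constraint $V_\Xi:=i\tau(P\Xi)$. By rule (i), only the terms $F$, $\Pi F$ and $\Pi^2F$ of \eqref{P} can contribute.

For the scalar constraint, cyclicity gives $\tau(XH_N)=\tau\bigl(N(X\circ\D_m)\bigr)$, and we have
\[
F\circ\D_m=E,\qquad(\Pi F)\circ\D_m=\tfrac12[\Pi,E],\qquad(\Pi^2F)\circ\D_m\equiv E\Pi^2 .
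\]
The middle term contributes a multiple of $\tau(\Pi[E,N])$. Now $[F,[E,N]]=[E,[F,N]]\in\W^{-1}$, so $[E,N]$ commutes with $F$ at leading order, and this term vanishes by rule (ii). Therefore
\begin{equation}\label{C}
C_N=\tau\bigl(NE(\Pi^2-\tfrac12)\bigr).
\end{equation}
No centrality of $N$ has been assumed.

For the vector constraint, $\tau(F\Xi)=0$ by rule (iii). Since $\Xi$ is scalar, $\tau(\Pi^2F\Xi)=\tau(\Pi F\Xi\Pi)=\tau(\Pi F\Pi\Xi)=-\tau(\Pi^2F\Xi)$, so this vanishes as well. What remains is
\begin{equation}\label{V}
V_\Xi=\tau(\Pi F\Xi)=-\tfrac12\tau\bigl(\Pi[\Xi,F]\bigr).
\end{equation}

The first order Lagrangian is then
\begin{equation}\label{L}
L:=\Theta(\partial_t)-\tau(PH)=-\tfrac12\tau(\Pi F^\circ)-\tau\bigl(NE(\Pi^2-\tfrac12)\bigr).
\end{equation}
Both $N$ and $\Xi$ occur as Lagrange multipliers.

The difficulty found in \cite{haw} was that a linear functional on velocities does not determine an operator. Here we simply allow all operators $\Pi$, including many that give the same functional $\Theta$. This is like describing a particle on a surface by its momentum in the ambient space. As we shall now see, the surplus components are fixed by their own equation of motion.

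\section{The Gravitational Action}\label{action}
For any self-adjoint $B\in\Psi^1$, define the momentum
\[
\Pi_B:=-\tfrac14E^{-1}B^\perp E^{-1}.
\]
Given a history, take $B:=N^{-1}\circ\D^\circ$, the velocity with respect to proper time. Varying the condition $[\D,\A]\subseteq\Psi^0$ shows that $[\D^\circ,\A]\subseteq\Psi^0$. Hence $N$ commutes at leading order with $B$, and so with $\Pi_B$. Equation \eqref{dF} then reads
\begin{equation}\label{Fdot}
F^\circ\equiv-4NE\,\Pi_B ,
\end{equation}
and we can complete the square in \eqref{L}:
\begin{equation}\label{square}
L=L_2-\tau\bigl(NE(\Pi-\Pi_B)^2\bigr),\qquad L_2:=\tau\bigl(NE(\Pi_B^2+\tfrac12)\bigr).
\end{equation}
So $L$ is stationary in $\Pi$ at $\Pi=\Pi_B$, and its value at any stationary point is $L_2$.

If $N$ is scalar, then by rule (ii) stationarity says that $\tau\bigl((\Pi-\Pi_B)X\bigr)=0$ for all $X\in\W^0$. The last term of $L$ then has vanishing variation with respect to every variable, so $L$ and $L_2$ give the same equations for $\D$, $N$ and $\Xi$.

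It remains to evaluate $L_2$. The kinetic term has weight $-1$, so $N$ and $E$ can be moved freely within it, and
\[
\tau(NE\Pi_B^2)=\tfrac1{16}\tau\bigl(NE^{-3}(B^\perp)^2\bigr)
=\tfrac1{32}\tau\bigl(NE^{-3}(B^2-BFBF)\bigr).
\]
Since $B$ anticommutes with $\beta$,
\[
BFBF\equiv E^{-2}\bigl((B\D)^2-m^2B^2\bigr)+\text{terms odd in }m .
\]
The odd terms do not contribute to $\tau$. Substituting $m^2=E^2-\D^2$ gives
\[
\tau(NE\Pi_B^2)=\tfrac1{16}\tau\bigl(NB^2E^{-3}\bigr)-\tfrac1{32}\tau\bigl(N[(\D B)^2+\D^2B^2]E^{-5}\bigr).
\]
Now apply \eqref{table} and $NB\equiv\D^\circ$. The result is
\begin{multline}\label{L2}
L_2=-\NCint N^{-1}\abs\D^{-n-4}\Bigl[\tfrac{n(n+2)}8(\D\D^\circ)^2+\tfrac{n(n-4)}8\D^2(\D^\circ)^2\Bigr]\\
-\tfrac6{n-2}\NCint N\abs\D^{2-n}.
\end{multline}

Hawkins works in the Heisenberg representation of the massless Dirac equation, where the time derivative of $\D$ is
\[
\D^\circ+i[N\circ\D,\D]=\D^\circ-\tfrac i2[\D^2,N].
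\]
These two terms are his $\dot\D_-$ and $\dot\D_+$. Thus \eqref{L2} is exactly his $L_{\rm kin}+L_{\rm pot}$ \cite[section 7]{haw}, apart from the conventional overall sign.\footnote{His final formula rewrites this sum in terms of $\dot\D_-+\dot\D_+$ by subtracting a term quadratic in $\dot\D_+$. The coefficient of that term should be $\frac{n(n+2)}8+\frac{n(n-4)}8=\frac{n(n-1)}4$; the arXiv version has $\frac{n(n-2)}4$. The comparison here is made before that step.}

To summarise: {\em for any spectral triple as in section \ref{basic} and any lapse, central or not, \eqref{L} is a first order form of Hawkins' Lagrangian. Its Hamiltonian is given in closed form by \eqref{C} and \eqref{V}, and is linear in the lapse and shift.}

\section{The Commutative Case}\label{comm}
Let $\Sigma$ be a closed spin manifold. Fix a Euclidean vector bundle with a spin structure, isomorphic to $T\Sigma$, and let $\Hi$ consist of half-densities valued in its doubled spinor bundle. A frame $e_a$ is an isomorphism of this bundle with $T\Sigma$. It determines a metric $g$ and a Dirac operator with principal symbol $\hat p=\alpha^ap_a$, where $p_a=e_a^jp_j$ and $\alpha^a\circ\alpha^b=\delta^{ab}$. These operators form the configuration space. A shift is the lift of a vector field $\xi$ plus a local spin rotation.

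Let $\delta_k$ be the variation $\delta_ke_a=-k_{ab}e_b$, so that $\delta_kg=k+k^T$. The leading symbol of $F$ is $(\hat p+m\beta)/E$, with $E=(p^2+m^2)^{1/2}$. This is Clifford multiplication by the unit vector $(p,m)/E\in\R^{n+1}$. The normalized trace of the leading symbol of $\delta_kF\,\delta_lF$ is the inner product of the two variations of this vector, namely
\[
E^{-2}\,(kp\cdot lp)-E^{-4}\,(p\cdot kp)(p\cdot lp).
\]
The averages over the unit sphere are
\begin{align*}
\langle kp\cdot lp\rangle&=\tfrac1n\tr k^Tl,\\
\langle(p\cdot kp)(p\cdot lp)\rangle&=\tfrac1{n(n+2)}\bigl(\tr k\tr l+\tr kl+\tr k^Tl\bigr).
\end{align*}
The factors of $n$ cancel against those in \eqref{table}, leaving, for any function $f$,
\begin{equation}\label{dewitt}
\tau\bigl(fE^{-1}\delta_kF\,\delta_lF\bigr)=4\int_\Sigma f\bigl(2\tr k^Tl-\tr kl-\tr k\tr l\bigr)\vol .
\end{equation}
On symmetric tensors this is the DeWitt metric.

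The derivative $\D^\circ$ is a variation of this type, with $k=N(K+\Omega)$. Here $K=\frac1{2N}(\dot g-\mathcal L_\xi g)$ is the extrinsic curvature, and $\Omega$ is antisymmetric. Equation \eqref{dewitt} gives the kinetic term of $L_2$. The potential term follows from $\NCint N\abs\D^{2-n}=-\frac{n-2}{24}\int NR\,\vol$ (see \cite{kas,k-w} and the appendix of \cite{haw}). Together,
\[
L_2=\tfrac14\int_\Sigma N\bigl(\tr K^2-\Kbar^2+R+3\tr\Omega^T\Omega\bigr)\vol ,
\]
where $\Kbar=\tr K$. The rotational part of the shift changes $\Omega$ arbitrarily and changes nothing else, so its equation is $\Omega=0$. What is left is the ADM Lagrangian. Hence {\em the field equations of \eqref{L} are the vacuum Einstein equations.}

The canonical structures also agree. If $\Pi\equiv\Pi_B$ with $B=\delta_K\D$, then $\Pi\equiv-\frac14E^{-1}\delta_KF$, and \eqref{dewitt} gives
\begin{align*}
\Theta(\delta)&=\int_\Sigma\pi^{ij}\delta g_{ij},\qquad V_\Xi=\int_\Sigma\pi^{ij}\mathcal L_\xi g_{ij},\\
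C_N&=\tfrac14\int_\Sigma N\bigl(\tr K^2-\Kbar^2-R\bigr)\vol ,
\end{align*}
where $\pi^{ij}=\frac14(K^{ij}-\Kbar g^{ij})\vol$ is the ADM momentum.

If $\Sigma$ has even dimension, replace it by its product with a circle of unit length, and use only frames, lapses and shifts that come from $\Sigma$. The circle contributes nothing to $K$ or $R$, so these formulas are unchanged. This covers every dimension from 2 up. The same device applies to any even spectral triple whose product with the circle has a calculus as in section \ref{basic}.

\section{The Symplectic Form}\label{symp}
Return to a general spectral triple. The exterior derivative of $\Theta$ is
\begin{equation}\label{darboux}
\omega(\delta,\delta')=-\tfrac12\tau\bigl(\delta\Pi\,\delta'F-\delta'\Pi\,\delta F\bigr).
\end{equation}
We need this in terms of $P$. Put $G:=1-2P$, which is $F+2i\Pi F$ modulo $\W^{-2}$, and expand
\[
i\tau\bigl(P[\delta P,\delta'P]\bigr)=-\tfrac i8\tau\bigl(G[\delta G,\delta'G]\bigr).
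\]
The term $\tau(F[\delta F,\delta'F])$ vanishes by rule (iii), and terms of second order in $\Pi$ vanish by rule (i). A term with an unvaried $\Pi$ has three factors that anticommute with $F$, and vanishes by rule (ii). For the remaining two terms use $\tau(F[\delta\Pi\,F,\delta'F])=-2\tau(\delta\Pi\,\delta'F)$. They add up to \eqref{darboux}, so
\begin{equation}\label{kks}
\omega(\delta,\delta')=i\tau\bigl(P[\delta P,\delta'P]\bigr).
\end{equation}

The right side makes sense more generally. Call $Y\in\W$ {\em tangent at $P$} if $Y=PY+YP$, and define $\omega(Y,Y'):=i\tau(P[Y,Y'])$ for any two such operators. For any $X\in\W$, the operator $v_X:=-i[X,P]$ is tangent at $P$. Since $PYP=0$,
\begin{equation}\label{moment}
\omega(Y,v_X)=\tau\bigl(P[Y,[X,P]]\bigr)=\tau\bigl(X(PY+YP)\bigr)=\tau(XY).
\end{equation}
In particular,
\begin{equation}\label{vv}
\omega(v_{X'},v_X)=-i\tau\bigl(P[X,X']\bigr).
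\end{equation}

A Hamiltonian vector field of a function $f$ on phase space is a variation $\partial_f$ such that $\omega(\delta,\partial_f)=\delta f$ for all $\delta$. The Poisson bracket is $\{f,g\}:=\partial_gf=\omega(\partial_g,\partial_f)$. As usual for a degenerate two-form, the bracket is defined at those points where both vector fields exist, and does not depend on the choice of them.

\section{Spatial Diffeomorphisms}\label{diff1}
A shift acts on phase space by $\delta_\Xi\D=[\Xi,\D]$ and $\delta_\Xi\Pi=[\Xi,\Pi]$. Then $\delta_\Xi P=[\Xi,P]=v_{i\Xi}$, so by \eqref{moment} $\delta_\Xi$ is a Hamiltonian vector field of $V_\Xi$. Equation \eqref{vv} gives
\[
\{V_\Xi,V_{\Xi'}\}=V_{[\Xi,\Xi']}.
\]
Since $\tau$ is a trace, $C_N$ is unchanged when $\D$, $\Pi$ and $N$ are all conjugated together. This says that $\delta_\Xi C_N+C_{[\Xi,N]}=0$, or
\[
\{V_\Xi,C_N\}=C_{[\Xi,N]}.
\]

Note that \eqref{V} can be written as $V_\Xi=\Theta(\delta_\Xi)$, which is the boundary term in the variation of the action. So the vector constraint can still be obtained in Hawkins' way, by omitting the shift and fixing the end points only up to conjugation.

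\section{The Constraint Algebra}\label{algebra}
The bracket of two scalar constraints is harder, because $H_N$ depends on the dynamical variable $\D$ and \eqref{vv} does not apply directly.

Let $\Z$ be a real unital algebra of self-adjoint elements in the center of $\A$, closed under inverses. Assume that for each $N\in\Z$ and each $\D$:
\begin{itemize}
\item[(a)] $N$ is scalar, and $[\D,N]$ commutes with $\A$;
\item[(b)] the commutator with $[\D^2,N]$ preserves $\A$ and $\Z$;
\item[(c)] if $B$ is tangent to the configuration space at $\D$, then so is $N\circ B$.
\end{itemize}
Elements of $\Z$ will be called {\em central lapses}, and shifts are from now on required to preserve $\Z$. Condition (b) says that the gradient of a lapse is a vector field. Condition (c) says that the configuration space has room for the motion that $C_N$ should generate. It is compatible with the definition of a Dirac operator, since $[N\circ B,a]=N\circ[B,a]$ has order 0 and $\D\circ(N\circ B)\equiv N(\D\circ B)$ is scalar. Examples are given at the end of this section.

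Consider a point of phase space at which $\Pi\equiv\Pi_B$ for some tangent vector $B$. By section \ref{action}, these are the momenta selected by the equation of motion. For $N\in\Z$, let $\delta_N$ be any variation with
\[
\delta_N\D=N\circ B ;
\]
the value of $\delta_N\Pi$ will not matter. By \eqref{dF}, $\delta_NF\equiv-4NE\Pi$, and so $\delta_NP\equiv2NE\Pi$.

Compare this with the motion $v_N:=-i[H_N,P]$ given by the Dirac equation. The commutator $[F,H_N]$ appears to have weight 0. However, $[F,N]$ anticommutes with $F$, so that
\[
[F,H_N]=[F,N]\circ(FE)=\tfrac12F\bigl[E,[F,N]\bigr]\in\W^{-1}.
\]
The leading part of $v_N$ therefore comes from the term $-i\Pi F$ of \eqref{P}, and is $-NE[F,\Pi F]=2NE\Pi$. The two motions agree at leading order:
\begin{equation}\label{key}
\delta_NP=v_N+\rho_N,\qquad\rho_N\in\W^{-1}.
\end{equation}

Next, we express the bracket in terms of $\delta_N$ and $\delta_M$. Suppose that $\partial_N$ is a Hamiltonian vector field of $C_N$. Testing its definition against variations of $\Pi$ alone, and using rule (ii), gives
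\[
\tau\bigl(X(\partial_NF+4NE\Pi)\bigr)=0\qquad\text{for all }X\in\W^{-1}.
\]
So $(\delta_N-\partial_N)F$ pairs to zero with $\W^{-1}$, and likewise for $M$. By \eqref{darboux} it follows that $\omega(\delta_M-\partial_M,\delta_N-\partial_N)=0$. Expanding this gives
\begin{equation}\label{bracket}
\{C_N,C_M\}=\delta_MC_N-\delta_NC_M-\omega(\delta_M,\delta_N).
\end{equation}
The right side is defined even when the Hamiltonian vector fields are not, and the following evaluation of it does not use them.

By \eqref{moment},
\[
\delta_MC_N=\omega(\delta_MP,v_N)+\tau\bigl(P\,(N\circ(M\circ B))\bigr).
\]
The last term is symmetric in $N$ and $M$ by \eqref{jordan}, and drops out of \eqref{bracket}. Inserting \eqref{kks} and \eqref{key},
\begin{align*}
\{C_N,C_M\}&=\omega(v_M+\rho_M,v_N)-\omega(v_N+\rho_N,v_M)\\
&\qquad-\omega(v_M+\rho_M,v_N+\rho_N)\\
&=\omega(v_M,v_N)-\omega(\rho_M,\rho_N).
\end{align*}
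The second term vanishes by rule (i), because $[\rho_M,\rho_N]\in\W^{-2}$. The first is given by \eqref{vv}, so
\begin{equation}\label{CC}
\{C_N,C_M\}=i\tau\bigl(P[H_M,H_N]\bigr).
\end{equation}

It remains to show that $\Xi(N,M):=[H_M,H_N]$ is a shift. Its $m^2$ term is $[M,N]=0$. Its $m$ term is $2\bigl(N\circ(M\circ\D)-M\circ(N\circ\D)\bigr)\beta$, which vanishes by \eqref{jordan}. For the rest, put $w:=M\D N-N\D M=M[\D,N]-N[\D,M]$. Multiplying out gives
\begin{align*}
4[M\circ\D,N\circ\D]&=\D w+w\D+M[\D^2,N]-N[\D^2,M],\\
\D w+w\D&=\bigl[[\D,M],[\D,N]\bigr]+M[\D^2,N]-N[\D^2,M],
\end{align*}
and therefore
\begin{equation}\label{xi}
\Xi(N,M)=\tfrac12\bigl(M[\D^2,N]-N[\D^2,M]\bigr)+\tfrac14\bigl[[\D,M],[\D,N]\bigr].
\end{equation}
This is skew-adjoint and commutes with $\beta$. The first term is scalar of order 1, and preserves $\A$ and $\Z$ by (b). The second has order 0, and commutes with $\A$ by (a). So \eqref{xi} is a shift, and we take it to be among those admitted.

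Collecting the three brackets: {\em for central lapses on any spectral triple as in section \ref{basic}, the constraints are first class, with}
\begin{equation}\label{dirac}
\begin{split}
\{V_\Xi,V_{\Xi'}\}&=V_{[\Xi,\Xi']},\\
\{V_\Xi,C_N\}&=C_{[\Xi,N]},\\
\{C_N,C_M\}&=V_{\Xi(N,M)}.
\end{split}
\end{equation}

On a manifold, $[[\D^2,N],a]=-2\nabla N\cdot\nabla a$. Then \eqref{xi} is the vector field $N\nabla M-M\nabla N$ plus a spin rotation, and \eqref{dirac} is Dirac's algebra. Condition (c) was used only for the given $B$. In the setting of section \ref{comm} it holds for $B=\delta_K\D$ with $K$ symmetric, because $\delta_K\D=(K^{jl}\alpha_j)\circ(i\nabla_l)$ on half-densities \cite{b-g}, and so $N\circ\delta_K\D=\delta_{NK}\D$.

Here are two noncommutative examples. First, let $\A$ be the sections of a bundle of matrix algebras over $\Sigma$, as in the models of particle physics, and let $\Z$ be the real functions. Take all Dirac operators that are differential operators, and all shifts that are differential operators. Conditions (a) and (b) follow from the Leibniz rule. Condition (c) holds because the principal symbols are restricted only pointwise, and the terms of order 0 only by self-adjointness and anticommutation with $\beta$.

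Second, let a torus act on $\Sigma$ and its spinors, and let $\A$ be the Connes-Landi deformation of the algebra of functions \cite{c-l}. Use the invariant functions for $\Z$, and the invariant Dirac operators and shifts of the first example. The calculus is deformed by multiplying the product of two torus eigenoperators by a phase. This phase is 1 if either factor, or their product, is invariant. So the residue remains a trace, and commutators with invariant operators are undeformed. All of our conditions are therefore inherited.

\section{Time Diffeomorphisms}\label{diff2}
Take a history with central lapse $N$, not necessarily a solution. Let $B=N^{-1}\circ\D^\circ$ and $\Pi=\Pi_B$, so that $L=L_2$. Varying condition (a) shows that $[\D^\circ,N^{-1}]$ commutes with $N$, so that
\[
N\circ B=\D^\circ-\tfrac14\bigl[N,[N^{-1},\D^\circ]\bigr]=\D^\circ .
\]
Pushing each slice forward by a proper time $\eta(t)\in\Z$ should change the Dirac operator by $\delta\D=\eta\circ B$. We look for changes of $N$ and $\Xi$ that make this a symmetry.

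Write $\doteq$ for equality up to a total time derivative. By \eqref{kks} and \eqref{moment}, any variation of \eqref{L} is
\begin{equation}\label{dL}
\delta L\doteq\omega(\delta P,\dot P-v_H)-\tau(P\,\delta H).
\end{equation}
Equation \eqref{key} applies twice here. It shows that $\dot P-v_H=P^\circ-v_N$ has weight $-1$, and that $\delta P-v_\eta$ has weight $-1$. By rule (i) we may therefore replace $\delta P$ by $v_\eta$. The first term of \eqref{dL} becomes
\[
-\tau\bigl(H_\eta(\dot P+i[H,P])\bigr)\doteq\tau\bigl(P(\dot H_\eta+i[H,H_\eta])\bigr).
\]
So the action is invariant if $\delta H=\dot H_\eta+i[H,H_\eta]$. The two sides of this condition are
\begin{align*}
\delta H&=H_{\delta N}+N\circ(\eta\circ B)+i\,\delta\Xi,\\
\dot H_\eta+i[H,H_\eta]&=H_{\eta^\circ}+\eta\circ(N\circ B)+i[H_N,H_\eta].
\end{align*}
The middle terms agree by \eqref{jordan}. Hence {\em the Lagrangian \eqref{L2} changes only by a total derivative under}
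\begin{equation}\label{refol}
\delta\D=\eta\circ B,\qquad\delta N=\dot\eta-[\Xi,\eta],\qquad\delta\Xi=\Xi(\eta,N),
\end{equation}
{\em for every time-dependent central $\eta$.}

The restriction to the center, anticipated in \cite{haw}, cannot be removed from \eqref{refol}. For general $\eta,a\in\A$ we have $[\eta\circ B,a]\equiv[\eta,a]B$. Suppose that $B$ has an inverse in $\Psi^{-1}$, as it does for a uniform expansion, where $B\propto\D$. Then $[\D,a]$ remains of order 0 only if $[\eta,a]\in\Psi^{-1}$. Provided that $\A$ contains no nonzero operator of negative order, this forces $\eta$ to be central.

\section{Gauge and Scalar Fields}\label{matter}
A gauge potential does not affect \eqref{L2}, so that action leaves its evolution undetermined \cite{haw}. So far, however, we have used only one coefficient of the residue. The missing dynamics is in the others.

Let $\Sigma$ be as in section \ref{comm}, with $n$ odd. Twist $\D$ by a unitary connection on a Hermitian vector bundle, and replace $m$ by a Hermitian endomorphism $\Phi$ of that bundle. Then
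\[
H=H_0+i\Xi,\qquad H_0:=N\circ(\D+\beta\Phi),
\]
where $\Xi$ now includes the time component of the gauge potential. Let $\Gamma=1\otimes\sigma_3$ be the chirality. The operator
\[
\DD:=\Gamma\beta\,N^{-1/2}(i\partial_t-H)N^{-1/2}
\]
is the twisted space-time Dirac operator on half-densities (see \cite{vdd}), plus the Yukawa term $-\Gamma\Phi$.

Let $\psi\in\Psi^0$ satisfy $\psi^*\psi=\frac12(1-\beta)$, and require the projection $P:=\psi\psi^*$ to have principal symbol $\frac12(1-\hat p/\abs p)$. One such operator is $2^{-3/2}(1+\D\abs\D^{-1}\beta)(1-\beta)$. Consider
\begin{equation}\label{S}
S:=\int dt\NCint\psi^*\bigl(i\dot\psi-H\psi\bigr).
\end{equation}
This is the Dirac action, with an operator in place of the spinor and the residue in place of the integral over space.

The variation of the first term is, up to a total derivative, $i\NCint(\delta\psi^*\dot\psi-\dot\psi^*\delta\psi)$. Insert $1=P+(1-P)$ between the factors. Since $\psi^*\delta\psi$ and $\psi^*\dot\psi$ are skew-adjoint, the $P$ part is the residue of a commutator, and vanishes. In the other part use $(1-P)\delta\psi=\delta P\,\psi$. We obtain \eqref{dL} again, with $\NCint$ in place of $\tau$.

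Now vary $\psi$ alone, so that $\delta P$ is an arbitrary self-adjoint tangent operator of order $-1$. Suppose that $\rho:=\dot P+i[H,P]$ has a nonzero principal symbol of order $-k$, with $0\le k<n$. Choosing $\delta P$ with the principal symbol of $i\abs\D^{2k-n}[P,\rho]$ makes $\omega(\delta P,\rho)$ minus the integral of a nonzero square. So the equation for $\psi$ is $\rho\in\Psi^{-n}$.

By the recursion in the appendix, we can then make $\rho=0$ by a change $\psi\mapsto e^X\psi$ with $X\in\Psi^{-n-1}$. Such a change is a symmetry of $S$, since $[H,P]$ has order 0. Thus $P$ is the projection preserved by the Dirac equation, which is familiar from the theory of Hadamard states \cite{hol}. In the Heisenberg representation it is simply constant.

The remaining variation of $S$ is $-\int dt\NCint P\,\delta H$. The appendix shows that, for variations of compact support in time,
\begin{equation}\label{heat}
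\int dt\NCint P\,\delta H=\kappa_n\,\delta\!\int dt\int_\Sigma\langle a_{n+1}(\DD^2)\rangle N\vol,
\end{equation}
where $\kappa_n=(2\pi)^n(4\pi)^{-\frac{n+1}2}/\operatorname{vol}(S^{n-1})$. Here $a_{n+1}$ is the Seeley-DeWitt coefficient with $n+1$ derivatives, normalized by $a_0=1$. It is a universal local expression, and so makes sense in either signature.

For $n=3$ we have $\kappa_3=\frac18$, and $a_4$ is known \cite{c-c}. Up to divergences and the Euler density,
\[
\langle a_4\rangle=-\tfrac1{80}\mathsf C^2+\tfrac16\langle\mathsf F^2\rangle+\tfrac12\bigl\langle(\nabla\Phi)^2+\tfrac16\mathsf R\Phi^2+\Phi^4\bigr\rangle ,
\]
where $\mathsf C$, $\mathsf R$ and $\mathsf F$ are the space-time Weyl tensor, scalar curvature and Hermitian field strength, and all indices are contracted with the Lorentzian metric. Therefore {\em the first order action \eqref{S} has the same field equations as}
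\begin{equation}\label{sm}
\int dt\int_\Sigma\Bigl(\tfrac1{640}\mathsf C^2-\tfrac1{48}\langle\mathsf F^2\rangle-\tfrac1{16}\bigl\langle(\nabla\Phi)^2+\tfrac16\mathsf R\Phi^2+\Phi^4\bigr\rangle\Bigr)N\vol .
\end{equation}
This is the Lorentzian form of the cutoff-independent part of the spectral action \cite{c-c,klsw}. No condition on the behavior of space-time at large times is needed. The Weyl term can be cancelled by subtracting a second copy of \eqref{S} with no gauge or scalar field.

There is a check on the normalizations. For $\Phi=m$, the coefficient of $m^2$ in \eqref{sm} is $-\frac1{96}\mathsf R$. Multiplying by the $-24$ of \eqref{tau} gives $\frac14\mathsf R$, in agreement with the independent calculation in section \ref{comm}.

\section{Conclusions}\label{conclusions}
The dynamics of a spectral triple has a simpler structure than the Lagrangian \eqref{L2} suggests. The dimension-dependent coefficients there are binomial coefficients from the expansion of $(\D^2+m^2)^{1/2}$ and its powers. The nonlinearity in the lapse comes from eliminating the momentum. Before that elimination, the Hamiltonian is the energy of the Dirac sea and the symplectic form is its Berry curvature, both measured with the trace $\tau$.

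The constraint algebra \eqref{dirac} and the invariance \eqref{refol} have a common source. The gravitational evolution of $P$ agrees with its Dirac evolution up to weight $-1$, and $\tau$ does not see the product of two such errors. No identity of Riemannian geometry is involved.

There are definite limits to these results. The Hamiltonian is defined, and linear, for all lapses, but the constraints have been shown to be first class only for central ones. A noncentral lapse is a Lagrange multiplier which need not be arbitrary, and if the center is trivial then \eqref{refol} is just a reparameterisation of time. The existence of solutions for a general noncommutative triple has not been proved; it will depend on the configuration space chosen. The identification \eqref{sm} has been made only for matrix-valued fields on a manifold. Lastly, the potential term is still the residue of an operator of order greater than $-n$, so the problem raised in \cite{haw} of approximating it by a finite dimensional trace is not addressed here.

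\appendix
\section*{Appendix: Wick Rotation}
To prove \eqref{heat}, introduce a parameter $\lambda\neq0$ and define
\[
T_\lambda:=i\lambda(\partial_t-\Xi)-H_0,\qquad\DD_\lambda:=\Gamma\beta\,N^{-1/2}T_\lambda N^{-1/2}.
\]
The Lorentzian case is $\lambda=1$.

There is a unique time-dependent idempotent $P_\lambda\in\Psi^0$ which has principal symbol $\frac12(1-\hat p/\abs p)$ and commutes with $T_\lambda$. The construction is standard (compare \cite{hol}). Start from $P=\frac12(1-\D\abs\D^{-1})$, and suppose that $[T_\lambda,P]$ has order $-k$; initially $k=0$. This commutator is off-diagonal with respect to $P$. Conjugating $P$ by $e^X$, with $X\in\Psi^{-k-1}$ off-diagonal, changes it by $-[H_0,[X,P]]$ plus terms of lower order. On the two off-diagonal blocks, the commutator with $N\hat p$ is multiplication by $\pm2N\abs p$. So $X$ can be chosen to lower the order, and we iterate. For real $\lambda$, $X$ can be taken skew-adjoint. The principal symbol of the difference of two solutions is off-diagonal and commutes with $\hat p$, so it vanishes; this proves uniqueness.

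Each homogeneous component of $P_\lambda$ is a polynomial in $\lambda$. The coefficient $a_{n+1}(\DD_\lambda^2)$ is a polynomial in $\lambda$ and $\lambda^{-1}$. So it is enough to prove
\begin{equation}\label{heatl}
\int dt\NCint P_\lambda(\delta H_0+i\lambda\,\delta\Xi)=\kappa_n\,\delta\!\int dt\int_\Sigma\langle a_{n+1}(\DD_\lambda^2)\rangle N\vol
\end{equation}
for $\lambda=i\mu$ with $\mu>0$. No analyticity of the fields is needed. Both sides depend only on the fields near the support in time of the variation, so we may also make the fields periodic in $t$.

Now $\Delta:=\DD_\lambda^2$ is of Laplace type on the closed manifold $S^1\times\Sigma$, for a Riemannian metric with volume element $\mu^{-1}N\,dt\,\vol$. Let $\res$ be the Wodzicki residue on this manifold, that is, $(2\pi)^{-n-1}$ times the integral of $\tr\sigma_{-n-1}$ over the cosphere bundle. We use two known facts (see \cite{sco}). The constant term in the heat trace expansion of $\Delta$ is $-\frac12\res\log\Delta$, and $\delta\res\log\Delta=\res(\delta\Delta\,\Delta^{-1})$, where $\Delta^{-1}$ is a parametrix.

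Put $h:=\mu^{-1}H_0-\Xi$, and let $q$ be a parametrix of $\partial_t+h$. The operator $\DD_\lambda$ differs from $\partial_t+h$ only by matrix-valued factors, whose variations contribute no residue. So, if $d$ is the rank of the twisted spinor bundle,
\begin{equation}\label{zeta}
(4\pi)^{-\frac{n+1}2}\,\frac d\mu\;\delta\!\int dt\int_\Sigma\langle a_{n+1}\rangle N\vol
=-\res(\delta\DD_\lambda\,\DD_\lambda^{-1})=-\res(\delta h\,q).
\end{equation}

Let $\nu$ be the frequency conjugate to $t$. The homogeneous components of the symbol of $q$ are rational in $\nu$. For $p\ne0$ their poles are at $\nu=\xi\cdot p\pm iN\abs p/\mu$. Define spatial symbols
\[
q^\pm:=\frac1{2\pi}\oint_\pm\sigma(q)\,d\nu ,
\]
where the contours run counterclockwise around the upper and lower pole. The leading component of $\sigma(q)$ behaves as $(i\nu)^{-1}$ for large $\nu$, and the others are $O(\nu^{-2})$. Hence $q^++q^-=1$. These contour integrals commute with composition, on either side, by a symbol independent of $\nu$, because the extra terms in the composition formula are total $\nu$-derivatives.

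We show that $q^-=P_\lambda$, writing $P$ for $P_\lambda$ and working with formal symbols on the region $p\neq0$. Choose a spatial operator $h'$ with $Ph'=Ph$ and with the scalar principal symbol $-N\abs p/\mu-i\xi\cdot p$. This is possible because that is the value of the principal symbol of $h$ on the range of the principal symbol of $P$. Let $q'$ be the formal inverse of $\partial_t+h'$; its components have only the lower pole. We have
\[
(\partial_t+h)P=P(\partial_t+h)=P(\partial_t+h'),
\]
so $qP=Pq'$, and therefore $q^+P=0$. In the same way $q^-(1-P)=0$. Thus $q^-=q^-P=(1-q^+)P=P$.

Finally, $\sigma_{-n-1}(\delta h\,q)$ is homogeneous of degree $-n-1$ in $(\nu,p)$, so its integral over the unit sphere equals its integral over the cylinder $\abs p=1$, $\nu\in\R$. Closing the $\nu$ contour in the lower half-plane turns it into $-2\pi\,\sigma_{-n}(\delta h\,P)$. Hence
\[
-\res(\delta h\,q)=(2\pi)^{-n}\,d\,\operatorname{vol}(S^{n-1})\int dt\NCint P\,\delta h .
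\]
Since $\mu\,\delta h=\delta H_0+i\lambda\,\delta\Xi$, this and \eqref{zeta} give \eqref{heatl}. Setting $\lambda=1$ gives \eqref{heat}.

\end{document}
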